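\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Automorphisms of groups of type ${}^2A_\ell$: a short proof]
{A Short Proof of the Automorphism Theorem\\ for Twisted Chevalley Groups
of Type ${}^2A_\ell$ $(\ell\geq5)$\\ over Local Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bunina and Makadiya showed that twisted Chevalley groups of type ${}^2A_\ell$
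$(\ell\geq5)$ over local rings with $1/2$, and their elementary subgroups, have
only standard automorphisms. We give a short proof by linear algebra, valid for
all isogeny types. It needs neither the description of normal subgroups nor the
corresponding theorem over fields.
\end{abstract}

\maketitle

\section{Introduction}

Over a field, the automorphisms of Chevalley groups and of their twisted forms are
described in Steinberg's lectures~\cite{St}. Much of this description survives over
commutative rings; see Bunina~\cite{Bu} for split groups and Gvozdevsky~\cite{Gv}
for a large class of isotropic adjoint group schemes. Classical groups also have a
theory of their own. It includes the method of involutions of
Dieudonn\'e~\cite{Di}, the work of McQueen and McDonald~\cite{MM} over local rings,
and the isomorphism theorems of Golubchik and Mikhalev~\cite{GoM} and
Zelmanov~\cite{Ze} for unitary groups over associative rings with $1/2$.

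For type ${}^2A_\ell$ with $\ell\geq5$, over a local ring with $1/2$, Bunina and
Makadiya~\cite{BM1} proved that all automorphisms are standard. Those of the
elementary group are products of inner and ring automorphisms, and those of the
full group may have a central factor as well. They later found nonstandard
automorphisms for $\ell=3,4$~\cite{BM2}, and used their local results to treat
arbitrary commutative rings~\cite{BM3}. The present paper gives a simpler proof of
the three main theorems of~\cite{BM1}, stated below as
Theorems~\ref{MT1}--\ref{MT3}.

The proof in~\cite{BM1} passes to the residue field by means of the classification
of normal subgroups~\cite{GaM} and applies Steinberg's theorem there. It then
normalizes, in turn, the images of diagonal involutions, of Weyl elements, of root
elements with parameter $1$, and of general root elements. The last three stages
require solving equations in matrix entries, separately for odd and even rank and
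with additional computations for $\ell=6$ and $\ell=8$.

Our proof has two steps. First, a dimension count shows that the images of the
diagonal involutions split the natural module into planes and at most one line, and
that the image of a root element moves only two of these summands. Second, a single
block of the commutator formula shows that the off-diagonal blocks of these images
multiply like matrix units. This yields the conjugating matrix and the ring
automorphism together. The images of Weyl elements are never computed, and the
argument applies unchanged to any embedding of the adjoint elementary group in
$\PGL_{\ell+1}$ of a local ring with $1/2$ (Theorem~\ref{thm:embedding}).

Beyond the construction of Chevalley groups, we use only textbook algebra:
Nakayama's lemma, the freeness of finitely generated projective modules over a
local ring, and two facts about a finite-dimensional irreducible representation of
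a group over an algebraically closed field. The group spans the full matrix algebra
(Burnside's theorem), and if it is the product of two commuting subgroups, the
representation is a tensor product of representations of the two factors.

Several ideas are borrowed. Starting from commuting involutions is the classical
method, which~\cite{BM1} also follows. Recovering a ring homomorphism from
idempotents and matrix units is in the spirit of~\cite{GoM,Ze}. The structural
facts in Section~\ref{sec:group} are known (see~\cite{GaM,BM1}), and we include
their proofs. The passage from the adjoint elementary group to the other groups is
that of~\cite[Section~9]{BM1}. The simplification lies in the two steps above.

Section~\ref{sec:prelim} recalls the definitions, and Section~\ref{sec:group} gives
the matrix model and the main theorems. Section~\ref{sec:outline} reduces
Theorem~\ref{MT1} to the two steps, which occupy Sections~\ref{sec:h}
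and~\ref{sec:x}. Section~\ref{sec:final} deduces Theorems~\ref{MT2} and~\ref{MT3}.

\section{Twisted Chevalley Groups and Their Automorphisms}\label{sec:prelim}

Throughout, $R$ is a commutative local ring with $2\in R^\times$, and
$\theta\colon t\mapsto\bar t$ is an automorphism of $R$ with $\theta^2=1$. It may
act trivially on the residue field, or even on $R$. We put
\[
  n=\ell+1\geq6,\qquad m=\lfloor n/2\rfloor\geq3,\qquad [x,y]=xyx^{-1}y^{-1}.
\]
The class of a matrix $g$ in $\PGL_n(R)=\GL_n(R)/R^\times$ is written $[g]$.

\subsection{The groups}
Let $G_\pi(A_\ell,R)$ be the Chevalley group with weight lattice $\Lambda_\pi$, let
$\Lambda_r\subseteq\Lambda_\pi$ be the root lattice, and let $U^+$ and $U^-$ be
generated by the positive and the negative root elements $x_\alpha(t)$. Put
$\sigma=\rho\circ\theta$, where $\rho$ is the graph automorphism. The fixed points
of $\sigma$ form the \emph{twisted Chevalley group} $G_{\pi,\sigma}(A_\ell,R)$. The
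fixed points in $U^+$ and $U^-$ generate its \emph{elementary subgroup}
$E'_{\pi,\sigma}(A_\ell,R)$. We abbreviate these two groups to $G_\pi$ and $E_\pi$.
The following facts belong to the construction of Chevalley groups (see
\cite[Part~II, Chapter~1]{Ja}).
\begin{enumerate}[(C1)]
\item The natural maps
$\SL_n(R)\to G_\pi(A_\ell,R)\xrightarrow{\delta}\PGL_n(R)$ commute with $\rho$ and
with automorphisms of $R$, and they identify the respective groups $U^\pm$. Thus they
induce surjections $E_{\mathrm{sc}}\to E_\pi\to E_\ad$. The kernel of $\delta$ is
central, and the preimage under $\delta$ of the diagonal subgroup is the standard torus.
\item Over any commutative ring with involution, this torus consists of the elements
$h(\chi)$, where $\chi$ is a character of $\Lambda_\pi$ with values in the units.
One has $h(\chi)x_\alpha(t)h(\chi)^{-1}=x_\alpha(\chi(\alpha)t)$ and
$\delta(h(\chi))=h(\chi|_{\Lambda_r})$, and $\sigma$ fixes $h(\chi)$ exactly when
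$\chi\circ\rho=\theta\circ\chi$.
\end{enumerate}
We write $T_\pi$ for the group of $\sigma$-fixed elements of the torus over $R$.

\subsection{Standard automorphisms}
We keep the terminology of~\cite{BM1}. An \emph{inner} automorphism is a conjugation
$i_g$, where $g\in G_{\pi,\sigma}(A_\ell,R')$ normalizes $G_\pi$ and $R'\supseteq R$
is an extension of commutative rings with involution. It is \emph{strictly inner} if
$g\in G_\pi$, and \emph{diagonal} if $g=h(\chi)$ with
$\chi(\Lambda_r)\subseteq R^\times$. A \emph{ring} automorphism is induced by an
automorphism of $R$ commuting with $\theta$. A \emph{central} automorphism has the
form $x\mapsto\tau(x)x$ for a homomorphism $\tau$ into the center. Products of these
are called \emph{standard}.

\section{The Unitary Group and the Main Theorems}\label{sec:group}

\subsection{Root elements}
On $\SL_n(R)$ and $\PGL_n(R)$ we have $\sigma(g)=(g^*)^{-1}$, where
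$a^*=Q\bar a^{\mathsf t}Q^{-1}$ and $Q$ is antidiagonal with alternating entries
$\pm1$. Label the basis of $R^n$, in order, as
$b_1,\dots,b_m,b_0,b_{-m},\dots,b_{-1}$. The index $0$ occurs only when $n$ is odd.
After changing the signs of some basis vectors, we have for the matrix units $e_{ij}$
\[
  (te_{ij})^*=\eps_{ij}\,\bar t\,e_{-j,-i},\qquad
  \eps_{ij}=\begin{cases}\operatorname{sgn}(ij),& n\text{ even},\\
  1,& n\text{ odd}.\end{cases}
\]
For $i\neq j$ and $t\in R$ put
\[
  \nu_{ij}(t)=te_{ij}-(te_{ij})^*,\qquad
  x_{ij}(t)=1+\nu_{ij}(t)+\tfrac12\nu_{ij}(t)^2 .
\]
Here $\nu_{ij}(t)^3=0$, and $\nu_{ij}(t)^2=0$ if $i,j\neq0$. The matrix $x_{ij}(t)$
is unitriangular and fixed by $\sigma$, and
\begin{equation}\label{R1}
  x_{ij}(t)=x_{-j,-i}(-\eps_{ij}\bar t),\qquad
  x_{ij}(t)^r=x_{ij}(rt)\quad(r\in\Z).
\end{equation}
For distinct $|i|,|j|,|k|$ we have the usual relations
\begin{align}
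  x_{ij}(s)x_{ij}(t)&=x_{ij}(s+t) &&(i,j\neq0),\label{R2}\\
  [x_{ij}(s),x_{ik}(t)]&=1 &&(i,j,k\neq0),\label{R3}\\
  x_{ij}(s)x_{jk}(t)&=x_{jk}(t)\,x_{ik}(st)\,x_{ij}(s) &&(i,k\neq0),\label{R4}\\
  [x_{ij}(s),x_{j,-i}(t)]&=x_{i,-i}(st) &&(i,j\neq0).\label{R5}
\end{align}
Indeed, let $\nu,\nu'$ correspond to the two root elements on the left. In
\eqref{R2} and \eqref{R3}, $\nu\nu'=\nu'\nu=0$. In \eqref{R4} and \eqref{R5}, all
products of three factors from $\{\nu,\nu'\}$ vanish, and $\nu\nu'-\nu'\nu$ equals
$\nu_{ik}(st)$ and $\nu_{i,-i}(st)$ respectively.

Let $E$ be the group generated by all $x_{ij}(t)$. By \eqref{R5} those with
$|i|\neq|j|$ suffice, and we call them the \emph{generators}. Each generator is the
square of the generator $x_{ij}(t/2)$.

\subsection{Diagonal involutions}
For $i\neq0$, let $h_i=h_{-i}$ negate $b_i$ and $b_{-i}$ and fix the other basis
vectors. It inverts the generator $x_{jk}(t)$ if $|i|\in\{|j|,|k|\}$ and commutes
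with it otherwise.

Put $\Sigma=\SL_2(\Z[1/2])$. Since $\Z[1/2]$ is Euclidean, $\Sigma$ is generated by
elementary matrices, and so by squares. Moreover,
\begin{equation}\label{eq:minus}
  -1\in[\Sigma,\Sigma].
\end{equation}
Indeed, $x=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$y=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ are conjugate, so
$-1=(xy)^3$ equals $x^6$ modulo commutators, while $x^3=[\diag(2,\frac12),x]$.

For nonzero $i,j$ with $|i|\neq|j|$, there is a homomorphism
$\iota_{ij}\colon\Sigma\to E$ taking the elementary matrices to $x_{ij}(t)$ and
$x_{ji}(t)$. It is given by the natural action on $\langle b_i,b_j\rangle$ and the
dual action on $\langle b_{-i},b_{-j}\rangle$. In particular
$h_ih_j=\iota_{ij}(-1)\in E$. For $i,j>0$, conjugation by
$w_{ij}=\iota_{ij}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$
interchanges $h_i$ and $h_j$ and fixes the other $h_k$. We need one more fact for
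each parity.
\begin{itemize}
\item If $n$ is even, the natural action on $\langle b_i,b_{-i}\rangle$ defines
$\iota_i\colon\Sigma\to E$ for $1\leq i\leq m$, with $\iota_i(-1)=h_i$. The
permutation matrix $w_{ij}h_i\in E$ interchanges $\iota_i$ and $\iota_j$ and fixes
the other $\iota_k$.
\item If $n$ is odd, $\iota_{ij}(\Sigma)$ commutes with $\iota_{i,-j}(\Sigma)$. This
follows from \eqref{R1} and \eqref{R5}, because $x_{k,-k}(t)=1$ when $t=\bar t$.
\end{itemize}

\subsection{The elementary subgroup}

\begin{lemma}\label{lem:perfect}
The group $E$ is perfect and generates $M_n(R)$ as a ring.
\end{lemma}

\begin{proof}
Since $m\geq3$, each generator $y$ is inverted by some $h_ih_l$, and then
$y^2=[y,h_ih_l]$. So $E$ is perfect. The ring generated by $E$ contains
$\nu_{ij}(t)=x_{ij}(t/2)-x_{ij}(-t/2)$. Hence it contains
$\nu_{ij}(t)\nu_{jk}(1)=te_{ik}$ for distinct $|i|,|j|,|k|$, and these matrices
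generate $M_n(R)$.
\end{proof}

\begin{lemma}\label{lem:gauss}
If $g\in\GL_n(R)$ and $g^*g$ is scalar, then $g\in Ed$ for a diagonal matrix $d$.
Moreover, $E=E_{\mathrm{sc}}$.
\end{lemma}

\begin{proof}
We use Gaussian elimination, which works for every $m\geq1$. The first column $v$ of
$g$ satisfies $\sum_i\eps_{i1}\bar v_iv_{-i}=0$. Suppose $v_1$ is not a unit. If
$v_i$ is a unit for some $|i|\geq2$, multiply on the left by $x_{1i}(1)$. Otherwise
the equation shows that $v_0$, if present, is not a unit, so $v_{-1}$ is a unit.
Then multiply by $x_{1,-1}(1)$ for even $n$, or by $x_{10}(1)$ for odd $n$. In all
cases $v_1$ becomes a unit.

Left multiplications by elements $x_{i1}(t)$ now clear $v_i$ for $i\neq\pm1$. The
equation then says that $r=v_{-1}/v_1$ satisfies $r+\eps_{-1,1}\bar r=0$, so
$x_{-1,1}(-r/2)=1-re_{-1,1}$ clears $v_{-1}$. The transposed operations clear the
first row without changing the first column. Now $g$ commutes with $e_{11}$, and
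hence with $e_{11}^*=e_{-1,-1}$. By induction on $m$ we reach a diagonal matrix $d$
with $d^*d$ scalar. It normalizes $E$, so the original $g$ lies in $EdE=Ed$.

If $g$ is unitriangular, the first step is not needed and the process ends with
$d=1$. Thus $E=E_{\mathrm{sc}}$.
\end{proof}

\begin{cor}\label{cor:structure}
We have $G_\pi=E_\pi T_\pi$ and $E_\pi=[E_\pi,E_\pi]=[G_\pi,G_\pi]$. The centralizer
of $E_\pi$ in $G_\pi$ is the central subgroup $G_\pi\cap\ker\delta$. In particular,
$E_\pi/Z(E_\pi)=E_\ad$.
\end{cor}

\begin{proof}
The factorization follows from Lemma~\ref{lem:gauss} and (C1). The group $E_\pi$ is
a quotient of $E$, hence perfect, and it is normalized by the abelian group $T_\pi$.
So $E_\pi=[G_\pi,G_\pi]$. If $[g]$ centralizes $E_\ad$, then $x\mapsto[g,x]$ is a
homomorphism $E\to R^\times$. By Lemma~\ref{lem:perfect} it is trivial and $g$ is
scalar.
\end{proof}

\subsection{The main theorems}
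The following are \cite[Theorems~3.2--3.4]{BM1}. Recall that $R$ is local,
$2\in R^\times$ and $\ell\geq5$.

\begin{thm}\label{MT1}
Each automorphism of $E'_{\ad,\sigma}(A_\ell,R)$ equals $i_g\circ\mu$ for some
$g\in G_{\ad,\sigma}(A_\ell,R)$ and some ring automorphism $\mu$.
\end{thm}

\begin{thm}\label{MT2}
For every $\pi$, each automorphism of $E'_{\pi,\sigma}(A_\ell,R)$ is the product of
an inner and a ring automorphism.
\end{thm}

\begin{thm}\label{MT3}
For every $\pi$, each automorphism of $G_{\pi,\sigma}(A_\ell,R)$ is the product of an
inner, a ring and a central automorphism.
\end{thm}

As in~\cite{BM1}, the inner factor will be the product of a strictly inner and a
diagonal automorphism.

\section{Outline of the Proof of Theorem~\ref{MT1}}\label{sec:outline}

\subsection{Reduction to a statement about embeddings}
We shall prove the following.

\begin{thm}\label{thm:embedding}
Let $S$ be a commutative local ring with $2\in S^\times$, and let
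$\varphi\colon E_\ad\to\PGL_n(S)$ be an injective homomorphism. Then there are a
unital ring homomorphism $\mu\colon R\to S$ and a matrix $g\in\GL_n(S)$ such that
$\varphi([x])=[g\,\mu(x)\,g^{-1}]$ for all $x\in E$, where $\mu$ acts entrywise.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{MT1}, assuming Theorem~\ref{thm:embedding}]
Let $\varphi$ be an automorphism of $E_\ad$. Take $S=R$ and consider the ring
endomorphism $\Psi(a)=g\mu(a)g^{-1}$ of $M_n(R)$. The map $\mu$ is injective, since
$\mu(t)=0$ gives $\mu(x_{12}(t))=1-\mu(\bar t)e_{-2,-1}$, a matrix commuting with
$x_{21}(1)x_{12}(t)x_{21}(-1)$ only in special cases; we avoid this computation by
proving first that $\mu$ commutes with $\theta$.

The groups $\Psi(E)$ and $E$ have the same image in $\PGL_n(R)$, hence the same
commutator subgroup. Both are perfect, so $\Psi(E)=E$. By Lemma~\ref{lem:perfect},
$\Psi$ is surjective, and therefore so is $\mu$. The identity
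$\Psi(a^*)=\Psi(a)^*$ holds on $E$, where $a^*=a^{-1}$, and so on all of $M_n(R)$.
On scalar matrices it says that $\mu\theta=\theta\mu$. Thus
$\mu(x_{12}(t))=x_{12}(\mu(t))$, and the injectivity of $\varphi$ gives that of
$\mu$. Finally, conjugation by $g$ commutes with $*$, since $\Psi$ and $\mu$ do.
This means that $g^*g$ is scalar, that is, $[g]\in G_\ad$.
\end{proof}

Until the end of Section~\ref{sec:x}, fix $\varphi$ as in
Theorem~\ref{thm:embedding} and put $V=S^n$. Section~\ref{sec:h} decomposes $V$ into
blocks, and Section~\ref{sec:x} constructs $g$ and $\mu$ from these blocks.

\subsection{Lifts}
A \emph{lift} of $x\in E$ is any $\tilde x\in\GL(V)$ representing $\varphi([x])$. A
commutator of lifts does not depend on their choice. We shall use that an element
$a$ of $S$ or $\End(V)$ with $a^2=1$ which reduces to $1$ over the residue field
equals $1$, because $a+1$ is invertible.

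\begin{lemma}\label{lem:lifts}
Let $x,y\in E$ commute, so that $\lambda=[\tilde x,\tilde y]$ is a scalar.
\begin{enumerate}[(a)]
\item If $\tilde x$ and $\tilde y$ preserve a direct summand of $V$ of rank $r$, then
$\lambda^r=1$. In particular, $\lambda^n=1$.
\item If $x^2=1$, then $\lambda^2=1$, and so $\tilde x$ commutes with the lifts of
$y^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take determinants on the summand. For (b), $\tilde x^2$ is scalar, so
$\lambda^2=[\tilde x^2,\tilde y]=1$.
\end{proof}

\section{The Images of the Diagonal Involutions}\label{sec:h}

Given a decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_m$, put $V_{-i}=V_i$, let
$f_i$ be the projection onto $V_i$, and put $H_i=1-2f_i$. An element of $\GL(V)$ is
\emph{supported on} a sum of some of the $V_i$ if it preserves that sum and is the
identity on the remaining summands.

\begin{prop}\label{prop:blocks}
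There is such a decomposition, with $V_1,\dots,V_m$ of rank $2$, for which
\begin{enumerate}[(a)]
\item $H_iH_j$ is a lift of $h_ih_j$ for all $i,j\neq0$;
\item each generator $x_{ij}(t)$ has a lift supported on $V_i\oplus V_j$.
\end{enumerate}
\end{prop}

For both parities of $n$, we use \eqref{eq:minus} to exclude joint eigenspaces of
rank one and then count. A subset $P$ of $\{1,\dots,m\}$ is called \emph{nontrivial}
if $0<|P|<m$. Let $F$ be an algebraic closure of the residue field of $S$.

\subsection{The case \texorpdfstring{${}^2A_{2m-1}$}{2A(2m-1)}}
Here $n=2m$. Write $-1$ as a product of commutators in $\Sigma$, apply $\iota_i$,
and replace the entries of each commutator by lifts. This defines a lift $K_i$ of
$h_i$ for $1\leq i\leq m$. It has determinant $1$ on any summand of $V$ or of
$V\otimes F$ preserved by the lifts of $\iota_i(\Sigma)$.

Lifts of the matrices $w_{ij}h_i$ act on $K_1,\dots,K_m$ by transpositions. In
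particular, the scalar $c=K_i^2$ does not depend on $i$. Since $\Sigma$ is generated
by squares, Lemma~\ref{lem:lifts}(b) shows that each $K_i$ commutes with the lifts of
each $\iota_j(\Sigma)$, and hence with $K_j$.

Choose $\zeta\in F$ whose square is the residue of $c$. Then $V\otimes F$ is the
direct sum of the subspaces $W(P)$ on which $K_i=-\zeta$ for $i\in P$ and
$K_i=\zeta$ for $i\notin P$. The dimension $r$ of $W(P)$ depends only on $|P|$. All
$K_i$ have determinant $1$ on $W(P)$. So for nontrivial $P$ we have
$(-\zeta)^r=\zeta^r=1$, and $r$ is even.

Some nontrivial $P$ has $r>0$. Otherwise the involution $K_1K_2^{-1}$ would reduce
to $1$, hence equal $1$, although $h_1h_2$ is not scalar. For this $P$,
\[
  2\binom m{|P|}\leq r\binom m{|P|}\leq 2m .
\]
Thus $r=2$ and $|P|\in\{1,m-1\}$, and the subspaces belonging to sets of size $|P|$
fill $V\otimes F$. Replacing $\zeta$ by $-\zeta$ if necessary, we may assume $|P|=1$.

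Since $\zeta^2=\zeta^r=1$, the scalar $c$ reduces to $1$. Also $c^n=\det K_1^2=1$.
No power of $c$ has order $2$, so $c$ has odd order and is a square (a device also
used in \cite[Section~5]{BM1}). Choose $z\in S$ with $z^2=c$ and residue $\zeta$.
The commuting involutions $z^{-1}K_i$ split $V$ into joint eigenspaces, whose ranks
are the dimensions just found. Hence $V=V_1\oplus\dots\oplus V_m$, with summands of
rank $2$ and $z^{-1}K_i=H_i$. This proves (a), with $V_0=0$.

For (b), let $Y$ be a lift of $x_{ij}(t/2)$. By Lemma~\ref{lem:lifts}(b) it commutes
with $H_iH_j$. So it preserves both $V_i\oplus V_j$ and the sum of the other
summands, on which $H_i=1$. Therefore $[Y,H_i]$ is supported on $V_i\oplus V_j$, and
it is a lift of $[x_{ij}(t/2),h_i]=x_{ij}(t)$.

\subsection{The case \texorpdfstring{${}^2A_{2m}$}{2A(2m)}}
Here $n=2m+1$. Let $D\subseteq E$ be the group generated by the products $h_ih_j$.
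Since $n$ is odd, Lemma~\ref{lem:lifts} shows that if $d\in D$ commutes with
$y\in E$, then their lifts commute. For $d\in D$, the matrix
$\tilde d^{\,n}/\det\tilde d$ is a lift of $d$ independent of the choice of
$\tilde d$. These lifts therefore define a faithful linear action of $D$ on $V$.

For $P\subseteq\{1,\dots,m\}$, let $\chi_P(d)$ be the product of the diagonal entries
of $d$ with indices in $P$. Every character of $D$ has this form, and it determines
$P$ up to complement. Let $V(P)$ be the eigenspace of $\chi_P$. The lifts of the
$w_{ij}$ show that its rank depends only on $|P|$.

\begin{lemma}\label{lem:tensor}
Let $i\in P$ and $j\in\{1,\dots,m\}\setminus P$, and let $P'$ arise from $P$ by
replacing $i$ with $j$. Then $V(P)$ does not have rank $1$. If it has rank $2$, the
lifts of $\iota_{ij}(\Sigma)\iota_{i,-j}(\Sigma)$ preserve $W=V(P)\oplus V(P')$ and
span $\End(W)$.
\end{lemma}

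\begin{proof}
Let $L^\pm$ be the group of all lifts of elements of $\iota_{i,\pm j}(\Sigma)$. The
kernel of $\chi_{\{i,j\}}$ has index $2$ in $D$, its action commutes with $L^\pm$,
and $W$ is one of its joint eigenspaces. So $L^\pm$ preserves $W$. Suppose $V(P)$ has
rank $1$ or $2$. Then $W$ has rank $2$ or $4$, which is prime to $n$, so $L^+$ and
$L^-$ commute by Lemma~\ref{lem:lifts}(a).

By \eqref{eq:minus}, $[L^\pm,L^\pm]$ contains a lift of $h_ih_j$. This lift has
determinant $1$, so its $n$th power acts on $W$ as $\chi_P(h_ih_j)=-1$. An
irreducible $L^+L^-$-submodule of $W\otimes F$ is a tensor product $W^+\otimes W^-$.
Neither factor has dimension $1$, since both commutator subgroups act
nontrivially. Hence $W\otimes F$ has dimension $4$ and is irreducible. Burnside's
theorem and Nakayama's lemma finish the proof.
\end{proof}

As $n=2m+1$, at most $m$ nontrivial characters occur in $V$. The nontrivial
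characters fall into orbits under permutations of the indices, one for each size
$1\leq|P|\leq m/2$. The orbit with $|P|=1$ has $m$ elements. Any other orbit has
more than $m$, except for an orbit of three characters when $m=4$. Those three
cannot occur alone, since they are trivial on $h_1h_2h_3h_4$, and there is no room
for both orbits. So the nontrivial characters that occur are exactly the
$\chi_{\{i\}}$. Since $3m>n$, each $V_i=V(\{i\})$ has rank $2$, and
$V_0=V(\varnothing)$ has rank $1$. This proves (a).

For (b), first let $X$ be a lift of $x_{k0}(t)$. Take distinct
$i,j\in\{1,\dots,m\}\setminus\{|k|\}$. Then $X$ commutes with $H_iH_j$, so it
preserves $V_i\oplus V_j$ and the sum of the other summands. The element $x_{k0}(t)$
commutes with $\iota_{i,\pm j}(\Sigma)$. By Lemma~\ref{lem:lifts}(a) with $r=4$,
their lifts commute too. By Lemma~\ref{lem:tensor}, $X$ is scalar on
$V_i\oplus V_j$. Varying $i$ and $j$, we see that $X$ preserves $V_0\oplus V_k$ and
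acts by a single scalar on the remaining summands. Dividing by that scalar gives the
required lift. By \eqref{R1} this also covers $x_{0k}(t)$.

Now let $i,j\neq0$. By \eqref{R4} with middle index $0$, the generator $x_{ij}(t/2)$
has a lift $Y$ supported on $V_0\oplus V_i\oplus V_j$. It commutes with $H_iH_j$, so
it preserves $V_0$ and $V_i\oplus V_j$. Choose $l>0$ different from $|i|$ and $|j|$.
Then $[Y,H_iH_l]$ is a lift of $x_{ij}(t)$ supported on $V_i\oplus V_j$. This proves
Proposition~\ref{prop:blocks}.\qed

\section{The Images of \texorpdfstring{$x_{ij}(t)$}{x(t)}}\label{sec:x}

Let $X_{ij}(t)$ be the lift of the generator $x_{ij}(t)$ supported on
$V_i\oplus V_j$. It is unique, since some other summand is nonzero. By uniqueness,
these lifts satisfy \eqref{R1} and \eqref{R2}. Moreover, for $p\neq0$,
\begin{equation}\label{eq:signs}
  H_pX_{ij}(t)H_p=\begin{cases}X_{ij}(t)^{-1},&|p|\in\{|i|,|j|\},\\
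  X_{ij}(t),&\text{otherwise}.\end{cases}
\end{equation}
The second case is clear from the support. For the first, conjugate by the lift
$H_pH_l$ of $h_ph_l$, with $l>0$ different from $|i|,|j|$, and use uniqueness.

\begin{lemma}\label{lem:exact}
The matrices $X_{ij}(t)$ satisfy \eqref{R3} and \eqref{R4}.
\end{lemma}

\begin{proof}
The relations hold up to scalars. If $n\geq7$, both sides are the identity on a
fourth nonzero summand, so the scalars are $1$. Let $n=6$, and fix $t$. The scalar
$\lambda(s)=[X_{ij}(s),X_{ik}(t)]$ is a homomorphism $(R,+)\to S^\times$. Conjugation
by $H_j$ gives $\lambda(-s)=\lambda(s)$, so $\lambda(2s)=1$ for all $s$, and
$\lambda=1$. This proves \eqref{R3}. The scalar $\lambda'(s)$ defined by
\[
  X_{jk}(t)^{-1}X_{ij}(s)X_{jk}(t)=\lambda'(s)X_{ik}(st)X_{ij}(s)
\]
is then also a homomorphism, and conjugation by $H_i$ gives $\lambda'=1$ in the same
way.
\end{proof}

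\subsection{The off-diagonal blocks}
For $|i|\neq|j|$ put
\[
  a_{ij}(t)=f_i\,X_{ij}(t)\,f_j .
\]
These blocks determine the lifts. Indeed, put
$N_{ij}(t)=\frac12\bigl(X_{ij}(t)-X_{ij}(t)^{-1}\bigr)$. By \eqref{eq:signs} this is
the sum of the two off-diagonal blocks of $X_{ij}(t)$. So \eqref{R1} gives
\begin{equation}\label{eq:recover}
  N_{ij}(t)=a_{ij}(t)+a_{-j,-i}(-\eps_{ij}\bar t),\qquad
  X_{ij}(t)=1+N_{ij}(t)+2N_{ij}(t/2)^2 .
\end{equation}
The second formula is the identity $Y^2=1+\frac12(Y^2-Y^{-2})+\frac12(Y-Y^{-1})^2$
for $Y=X_{ij}(t/2)$.

\begin{lemma}\label{lem:table}
For all $s,t\in R$,
\begin{align}
  a_{ij}(s)a_{jk}(t)&=a_{ik}(st)
    &&\text{if $|i|,|j|,|k|$ are distinct and $i,k\neq0$},\label{M1}\\
  a_{ij}(s)a_{kl}(t)&=0
    &&\text{if $j\neq k$ and $i,j,k,l\neq0$}.\label{M2}
\end{align}
\end{lemma}

\begin{proof}
Let $|i|,|j|,|k|$ be distinct, let $X$ be supported on $V_i\oplus V_j$ and $Y$ on
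$V_j\oplus V_k$, and suppose $XY=YZX$. Since $f_iY=f_i$ and $Xf_k=f_k$,
\[
  (f_iXf_j)(f_jYf_k)=f_i\,XY\,f_k=f_i\,YZX\,f_k=f_iZf_k .
\]
Applied to \eqref{R4}, this is \eqref{M1}.

In \eqref{M2} we may assume $k=-j$, since otherwise $f_jf_k=0$. If $|l|\neq|i|$,
then $X_{ij}(s)$ and $X_{-j,l}(t)$ commute by \eqref{R1} and \eqref{R3}, and we take
$Z=1$ above. If $|l|=|i|$, choose $p>0$ different from $|i|,|j|$ and write
$a_{-j,l}(t)=a_{-j,p}(t)a_{pl}(1)$ to return to the previous case.
\end{proof}

\subsection{The change of basis}
In this subsection all indices are nonzero. Put $u_{ij}=a_{ij}(1)$ for $|i|\neq|j|$.
For $|i|=|k|$ put $u_{ik}=u_{ij}u_{jk}$, where $|j|\neq|i|$. This does not depend on
$j$: if $|p|\neq|i|,|j|$, then
$u_{ij}u_{jk}=u_{ip}u_{pj}u_{jk}=u_{ip}u_{pk}$, and the choices $j$ and $-j$ are
compared through such a $p$.

Thus $u_{ij}u_{jk}=u_{ik}$ whenever $|j|\neq|i|,|k|$. In the remaining cases we can
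choose $p$ and $q$ with $|p|\neq|i|,|j|,|k|$ and $|q|\neq|p|,|k|$, and again
\[
  u_{ij}u_{jk}=u_{ip}(u_{pj}u_{jp})u_{pk}=u_{ip}(u_{pq}u_{qp})u_{pk}
  =u_{ip}u_{pq}u_{qk}=u_{ip}u_{pk}=u_{ik}.
\]
By \eqref{M2}, $u_{ij}u_{kl}=0$ for $j\neq k$. So the $u_{ij}$ are a system of
$2m\times2m$ matrix units. They are nonzero, since otherwise \eqref{M1} and
\eqref{eq:recover} would give $X_{12}(1)=1$.

The $2m$ orthogonal nonzero idempotents $u_{ii}$ vanish on $V_0$ and act on
$V_1\oplus\dots\oplus V_m$, which has rank $2m$. Hence their images have rank one and
sum to this module. Let $v_1$ generate the image of $u_{11}$, put $v_i=u_{i1}v_1$,
and for odd $n$ add a generator $v_0$ of $V_0$. From now on we write matrices in this
basis of $V$, so that $u_{ij}=e_{ij}$.

\subsection{The ring homomorphism}
Let $i,j\neq0$. By \eqref{M2}, $a_{ij}(t)$ is annihilated on the left by $u_{kk}$ for
$k\neq i$ and on the right by $u_{kk}$ for $k\neq j$. Hence
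$a_{ij}(t)=\mu_{ij}(t)e_{ij}$ for a map $\mu_{ij}\colon R\to S$ with $\mu_{ij}(1)=1$.
By \eqref{M1}, $\mu_{ij}(s)\mu_{jk}(t)=\mu_{ik}(st)$. Taking $t=1$ or $s=1$ gives
$\mu_{ij}=\mu_{ik}=\mu_{jk}$ for distinct $|i|,|j|,|k|$. As $m\geq3$, all $\mu_{ij}$
equal one multiplicative map $\mu$, and
\begin{equation}\label{eq:mu}
  a_{ij}(t)=\mu(t)e_{ij}.
\end{equation}
Now \eqref{eq:recover} gives $X_{12}(t)=1+\mu(t)e_{12}+\mu(-\bar t)e_{-2,-1}$, so
$\mu$ is additive by \eqref{R2}.

For odd $n$ we extend \eqref{eq:mu} to the index $0$. The matrix $a_{i0}(s)$ vanishes
outside column $0$, the matrix $a_{0k}(t)$ vanishes outside row $0$, and by
\eqref{M1}
\begin{equation}\label{eq:zero}
  a_{i0}(s)a_{0k}(t)=\mu(st)e_{ik}\qquad(|i|\neq|k|).
\end{equation}
Let $\beta_i$ be the $(i,0)$ entry of $a_{i0}(1)$ and $\gamma_k$ the $(0,k)$ entry of
$a_{0k}(1)$. Then $\beta_i\gamma_k=1$ for $|i|\neq|k|$. As $m\geq3$, all $\beta_i$
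equal one unit, and after rescaling $v_0$ we have $\beta_i=\gamma_k=1$. Column $k$ of
\eqref{eq:zero} with $t=1$ now gives $a_{i0}(s)=\mu(s)e_{i0}$, and row $i$ with $s=1$
gives $a_{0k}(t)=\mu(t)e_{0k}$.

\subsection{Conclusion}
By \eqref{eq:recover} and \eqref{eq:mu}, every generator satisfies
$N_{ij}(t)=\mu(\nu_{ij}(t))$, and therefore $X_{ij}(t)=\mu(x_{ij}(t))$ in the basis
$(v_i)$. Theorem~\ref{thm:embedding} follows, with $g$ the matrix whose columns are
the $v_i$. This also completes the proof of Theorem~\ref{MT1}.\qed

\section{Proof of Theorem~\ref{MT2} and Theorem~\ref{MT3}}\label{sec:final}

This section follows \cite[Section~9]{BM1}.

\begin{lemma}\label{lem:inner}
For each $g\in G_\ad$ there is an inner automorphism $\psi$ of $G_\pi$, the product
of a strictly inner and a diagonal one, with $\delta\circ\psi=i_g\circ\delta$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:structure}, $g=\delta(x)h(\chi)$ with $x\in E_\pi$ and
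$h(\chi)\in T_\ad$. Let $R'$ be the quotient of the group algebra $R[\Lambda_\pi]$ by
the relations $e^\alpha=\chi(\alpha)$ for $\alpha\in\Lambda_r$. It is free over $R$
on any set of representatives of $\Lambda_\pi/\Lambda_r$, so it contains $R$. Since
$\chi\circ\rho=\theta\circ\chi$, the rule
$te^\lambda\mapsto\bar te^{\rho(\lambda)}$ extends $\theta$ to $R'$. The character
$\chi'(\lambda)=e^\lambda$ extends $\chi$, and $h(\chi')$ is fixed by $\sigma$.

By (C2), conjugation by $h(\chi')$ preserves the groups $U^\pm$ over $R$. It commutes
with $\sigma$, so it preserves $E_\pi$, and it fixes $T_\pi$ pointwise. Thus
$h(\chi')$ normalizes $G_\pi=E_\pi T_\pi$, and we take $\psi=i_{xh(\chi')}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2}]
An automorphism $\varphi$ of $E_\pi$ induces an automorphism of
$E_\pi/Z(E_\pi)=E_\ad$, which equals $i_g\circ\mu$ by Theorem~\ref{MT1}. With $\psi$
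as in Lemma~\ref{lem:inner}, the automorphism
$\varphi_1=(\psi\circ\mu)^{-1}\circ\varphi$ of $E_\pi$ is trivial modulo the center.
So $x\mapsto x^{-1}\varphi_1(x)$ is a homomorphism from $E_\pi$ to its center. It is
trivial because $E_\pi$ is perfect. Hence $\varphi=\psi\circ\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT3}]
An automorphism $\varphi$ of $G_\pi$ preserves $E_\pi=[G_\pi,G_\pi]$. As just shown,
it agrees there with some $\psi\circ\mu$, which is an automorphism of all of $G_\pi$.
So $\varphi_1=(\psi\circ\mu)^{-1}\circ\varphi$ fixes $E_\pi$ pointwise. For
$a\in G_\pi$ and $x\in E_\pi$ we get
\[
  \varphi_1(a)\,x\,\varphi_1(a)^{-1}=\varphi_1(axa^{-1})=axa^{-1}.
\]
Thus $\tau(a)=a^{-1}\varphi_1(a)$ centralizes $E_\pi$, and it is central by
Corollary~\ref{cor:structure}. Therefore $\tau$ is a homomorphism, $\varphi_1$ is a
central automorphism, and $\varphi=\psi\circ\mu\circ\varphi_1$.
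\end{proof}

\medskip
\noindent\textbf{Correction to Section~\ref{sec:outline}.}
In the deduction of Theorem~\ref{MT1}, the sentence beginning ``The map $\mu$ is
injective, since'' is not a valid argument and should be deleted. Nothing depends on
it: the injectivity of $\mu$ is proved in the paragraph that follows it.

\end{document}
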